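\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}

\newcommand\cC{{\cal C}}
\newcommand\cE{{\cal E}}
\newcommand\cF{{\cal F}}
\newcommand\cP{{\cal P}}
\newcommand\cX{{\cal X}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ent{{\rm Ent}}
\newcommand\kl{{\rm kl}}
\newcommand\KL{{\rm KL}}
\newcommand\eps{\varepsilon}
\newcommand\Pdet{\cP_{\rm det}}
\newcommand\fin{\hfill$\blacksquare$\medskip}
\newtheorem{rem}{Remark}

\begin{document}

\title{Exact Rates of Aggregation for Arbitrary Losses in Classification.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Given $M$ classifiers with values in $[-1,1]$, $n$ observations and a
bounded loss, we determine how closely an aggregate can approach the
risk of the best classifier. The answer is $\Psi((\log M)/n)$, where
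$\Psi$ is an explicit concave function built from the Bayes risk of the
loss. Our upper and lower bounds agree up to an absolute constant for
every $M$, and their ratio tends to $1$ as $M$ grows, uniformly in $n$
and in the loss. Neither convexity nor smoothness is assumed, and every
exponent between $1/2$ and $1$ occurs. We also obtain the optimal rate
in deviation and the exact rate of selectors. None of these rates
improves under the margin assumption. Selectors, and in particular
penalized Empirical Risk Minimization, can be rate optimal only when the
Bayes risk has a corner.
\end{abstract}

\section{Introduction}

We work in binary classification. The input space $\cX$ is an infinite
measurable space with measurable singletons, and we observe $n\geq1$
independent copies $(X_1,Y_1),\ldots,(X_n,Y_n)$ of a pair $(X,Y)$ with
unknown law $\pi$ on $\cX\times\{-1,1\}$. A \emph{loss} is any bounded
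Borel function $\phi$ on $[-1,1]$, and $D=\sup\phi-\inf\phi$ is its
oscillation. The risk of a classifier $f:\cX\to[-1,1]$ is
$A(f)=\E[\phi(Yf(X))]$. A dictionary $\cF=(f_1,\ldots,f_M)$ of $M\geq2$
classifiers is given, and the quantity to be made small is
$$\Delta(f)=A(f)-\min_{1\leq j\leq M}A(f_j).$$
An \emph{aggregate} associates a classifier with each sample. This
classifier may draw its prediction at random, in which case its risk is
averaged over the draw. Randomization will not be needed for convex
losses (cf. Remark~\ref{rem:random}). A \emph{selector} is an aggregate
which returns an element of $\cF$.

\begin{definition}
For a class $\cP$ of distributions and $0<\delta<1$, the {\bf exact rates
of aggregation} in expectation and in deviation are
\begin{align*}
R(n,M;\cP)&=\sup_{\cF}\,\inf_{\hat f}\,\sup_{\pi\in\cP}\E[\Delta(\hat f)],\\
Q_\delta(n,M;\cP)&=\sup_{\cF}\,\inf\Big\{t\geq0:\ \exists\hat f,\
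\sup_{\pi\in\cP}\PP[\Delta(\hat f)>t]\leq\delta\Big\},
\end{align*}
where $\hat f$ ranges over aggregates. We write $R^{\rm sel}(n,M;\cP)$
for the first quantity when $\hat f$ ranges over selectors.
\end{definition}

This framework comes from Tsybakov \cite{t03}. Lecu\'e \cite{l07} studied
it for the losses
$$\phi_h(x)=\begin{cases}
h\max(0,1-x)+(1-h){\bf 1}_{x\leq0}&\mbox{if }0\leq h\leq1,\\
(h-1)x^2-x+1&\mbox{if }h>1.\end{cases}$$
Up to constants depending on $h$, he found the rate $\sqrt{(\log M)/n}$
for $h\leq1$ and $(\log M)/n$ for $h>1$. He also showed that, under the
margin assumption with parameter $\kappa$, selectors lose at least
$((\log M)/n)^{\kappa/(2\kappa-1)}$, and asked whether this is sharp.

The closest later work is that of Audibert \cite{a09}. It contains a
general upper bound, which extends \cite{jrt08} and the sequential methods
of \cite{v90,hkw98}, and general lower bounds of Assouad type. These are
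shown to agree up to constant factors in examples, notably the $L_q$
losses. In worst-case sequential prediction, sharp constants are known for
the absolute loss and for smooth mixable losses, when the horizon tends to
infinity before $M$ does \cite{cb97,hkw98,v98}. Deviation bounds of order
$\log(M/\delta)/n$ hold for strongly convex or exp-concave losses
\cite{a07,lm09,lr14,w17,vij21,hzc23}. Finally, the optimality in
expectation of exponential weights without averaging, suggested in
\cite{l07}, has recently been proved for strongly convex Lipschitz losses
\cite{hrw26}. To our knowledge, the rate for a general loss was not known,
even up to constants, and no lower bound for i.i.d. data reached the
optimal constant for the squared, logit or exponential loss.

We settle both questions by means of a single function. For
$\eta\in[0,1]$, let
$$H(\eta)=\inf_{|a|\leq1}\{\eta\phi(a)+(1-\eta)\phi(-a)\}$$
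be the Bayes risk. It is concave and $D$-Lipschitz. Let
$\Ent(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$, and let $\kl(p,q)$ be the
Kullback--Leibler divergence between Bernoulli laws.

\begin{definition}
For a triple $e=(p,q,s)\in[0,1]^3$ and a function $G$ on $[0,1]$, set
$$\eta_e=(1-s)p+sq,\qquad J_G(e)=G(\eta_e)-(1-s)G(p)-sG(q).$$
Write $J=J_H$ and $I=J_\Ent$. A {\bf design} is a finitely supported
probability $\mu$ on triples, and $J(\mu)$, $I(\mu)$ are the averages of
$J$, $I$ under $\mu$. The {\bf information profile} of $\phi$ is
$$\Psi(\eps)=\sup\{J(\mu):I(\mu)\leq\eps\},\qquad\eps\geq0.$$
\end{definition}

Thus $\Psi(\eps)$ is the largest decrease of the Bayes risk that $\eps$
nats of information about the label can bring. It is a worst-case version
of Stratonovich's value of information \cite{s65}. Our main result is
that
$$R(n,M;\cP)=(1+o(1))\,\Psi\Big(\frac{\log M}{n}\Big)
\qquad\mbox{as }M\to\infty,$$
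uniformly over $n$, over all losses, and over all classes $\cP$ which
contain the set $\Pdet$ of distributions under which $Y$ is a function of
$X$.

Section~2 describes the procedure and Section~3 gives its oracle
inequalities. Section~4 contains the matching lower bounds and computes
$\Psi$ in examples, including all the losses $\phi_h$. Section~5 treats
selectors and answers Lecu\'e's question. Some comments follow in
Section~6, and Section~7 collects the proofs.

\section{Aggregation Procedures}

The function $\Psi$ is nondecreasing and concave, vanishes at $0$, is at
most $D$, and is constant on $[\log2,\infty)$. In particular it is
subadditive and $\Psi(t\eps)\geq t\Psi(\eps)$ for $0\leq t\leq1$. For
$\beta>0$, put
$$\gamma(\beta)=\sup_e\{J(e)-\beta I(e)\}\geq0.$$
Then
\begin{equation}\label{dual}
\Psi(\eps)=\inf_{\beta>0}\{\beta\eps+\gamma(\beta)\},\qquad\eps>0.
\end{equation}
The inequality ``$\leq$'' is immediate. For the converse, take a
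supergradient $\beta_0\geq0$ of $\Psi$ at $\eps$. Every triple satisfies
$J(e)\leq\Psi(\eps)+\beta_0(I(e)-\eps)$, so that
$\gamma(\beta)\leq\Psi(\eps)-\beta_0\eps$ for $\beta>\beta_0$, and we let
$\beta\downarrow\beta_0$.

It is convenient to predict loss vectors. Let $\cC\subset\mathbb{R}^2$ be
the closed convex hull of the vectors $(\phi(ya))_{y=\pm1}$, $|a|\leq1$.
A map $u:x\mapsto(u(x,y))_{y=\pm1}$ from $\cX$ to $\cC$ has risk
$A(u)=\E[u(X,Y)]$. By Lemma~\ref{lem:realize}, it can be turned into a
classifier at an arbitrarily small cost in risk.

The procedure has a temperature $\beta>0$ and a damping parameter
$\theta\in[0,1)$. Start with the weights $W_{1,j}=1/M$. At step $t$, put
$w_{t,j}=W_{t,j}/\sum_kW_{t,k}$ and let $\hat u_t(x)$ be the element of
$\cC$ of least Euclidean norm which satisfies
\begin{equation}\label{subst}
\hat u_t(x,y)\leq\gamma(\beta)-\beta\log\sum_{j=1}^M
w_{t,j}\,e^{-\phi(yf_j(x))/\beta},\qquad y=\pm1.
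\end{equation}
It exists by Lemma~\ref{lem:mix}, and it is a Borel function of the
right-hand sides. Then set
$$z_{t,j}=\frac{\hat u_t(X_t,Y_t)-\phi(Y_tf_j(X_t))-\gamma(\beta)}{\beta},
\qquad W_{t+1,j}=W_{t,j}\big(\theta+(1-\theta)e^{z_{t,j}}\big).$$
The output is $\bar u_T=T^{-1}\sum_{t=1}^T\hat u_t$, which uses $T-1$
observations.

For $\theta=0$ this is Vovk's aggregating algorithm \cite{v90} with an
additive slack, followed by averaging. For $\theta>0$ the update has the
form of Soft-Bayes \cite{oll17}. The damping plays the part of the
second-order corrections in \cite{w17,hzc23}.

\section{Exact Oracle Inequalities.}

\begin{theorem}\label{th:oracle}
For every loss, every dictionary, every $\pi$ and every $\beta>0$, the
following holds.
\begin{enumerate}[i)]
\item If $\theta=0$, then
$$\E[\Delta(\bar u_{n+1})]\leq\gamma(\beta)+\frac{\beta\log M}{n+1}.$$
\item If $0<\theta<1$, then with probability at least $1-\delta$,
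$$\Delta(\bar u_n)\leq\gamma(\beta)+
\frac{\beta\log M+\theta^{-1}(\beta+D)\log(1/\delta)}{(1-\theta)n}.$$
\end{enumerate}
\end{theorem}

Once (\ref{subst}) is known to be solvable, part i) is the classical
argument, and is an instance of Theorem~3.1 of \cite{a09}. What we add
there is the expression for the slack $\gamma(\beta)$. Part ii) keeps the
coefficient of $\log M$ arbitrarily close to its value in i), whereas the
bound of \cite{hzc23} for exp-concave losses doubles it. The choice
$\theta=0$ is in general suboptimal in deviation \cite{a07}.

\section{Optimal Rates of Aggregation.}

Throughout the paper, $c>0$ is a sufficiently small absolute constant and
$$r_M=\frac{6\log(2+\log M)}{\sqrt{\log M}},\qquad c_M=\max(c,1-r_M).$$

\begin{theorem}\label{th:main}
For every loss, all $n\geq1$, $M\geq2$, and every class
$\cP\supset\Pdet$,
$$c_M\,\Psi\Big(\frac{\log M}{n}\Big)\leq R(n,M;\cP)\leq
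\Psi\Big(\frac{\log M}{n+1}\Big).$$
\end{theorem}

The same function governs deviations. Observe that $\Psi(1)>0$ unless $H$
is affine.

\begin{theorem}\label{th:dev}
In the setting of Theorem~\ref{th:main}, let $0<\delta\leq1/16$.
\begin{enumerate}[i)]
\item We have
$$c\,\Psi\Big(\frac{\log(M/\delta)}{n}\Big)\leq Q_\delta(n,M;\cP)\leq
4\Psi\Big(\frac{\log(M/\delta)}{n}\Big)+\frac{4D\log(1/\delta)}{n}.$$
If $H$ is not affine, then
$Q_\delta(n,M;\cP)\leq(4+4D/\Psi(1))\,\Psi(\log(M/\delta)/n)$.
\item If $H$ is not affine, $\log M\leq n$ and
$\theta=\sqrt{\log(1/\delta)/\log M}<1$, then
$$1-r_M\leq\frac{Q_\delta(n,M;\cP)}{\Psi((\log M)/n)}\leq
\frac{1+\theta+\theta D/\Psi(1)}{1-\theta}.$$
\end{enumerate}
\end{theorem}

So, for a fixed loss, the optimal constant in deviation equals the one in
expectation when $\log(1/\delta)=o(\log M)$ and $\log M\leq n$. The next
result shows how to read the rate from $H$. We say that $H$ has a
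\emph{corner} if it fails to be differentiable at some point of $(0,1)$.

\begin{proposition}\label{prop:read}
\begin{enumerate}[i)]
\item For $\eps>0$ we have $V(\eps)\leq\Psi(\eps)\leq8V(\eps)$, where
$$V(\eps)=\sup_{p\neq q}\,J(p,q,\tfrac12)
\min\Big(1,\frac{\eps}{I(p,q,\frac12)}\Big).$$
\item As $\eps\to0$, the ratio $\Psi(\eps)/\eps$ tends to
$\beta^*=\inf\{\beta\geq0:\beta\,\Ent-H\mbox{ is concave}\}$, which may be
infinite.
\item If $H$ has a corner, then $\Psi(\eps)$ is of order
$\min(1,\sqrt\eps)$. Otherwise $\Psi(\eps)=o(\sqrt\eps)$ as $\eps\to0$.
\item For the convex loss $\phi(x)=1-x+|x|^r/r$, with $r\geq2$,
$\Psi(\eps)$ is of order $\eps^{r/(2r-2)}$ on $(0,1]$.
\end{enumerate}
\end{proposition}

The number $\beta^*$ is the inverse of the mixability constant
\cite{hkw98,erw12}. If $H$ is $C^1$ and piecewise $C^2$, it equals
$\sup\eta(1-\eta)|H''(\eta)|$. When $M\to\infty$ and $(\log M)/n\to0$, we
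obtain $R(n,M;\cP)\sim\beta^*(\log M)/n$ with
$$\begin{array}{ll}
\beta^*=2&\mbox{ for the squared loss }(1-x)^2,\\
\beta^*=1/\log2&\mbox{ for the logit loss }\log_2(1+e^{-x}),\\
\beta^*=\cosh1&\mbox{ for the exponential loss }e^{-x}.
\end{array}$$
By iv), every exponent in $(1/2,1)$ also occurs, so the two rates found in
\cite{l07} are the ends of a continuum.

For the losses $\phi_h$ the profile has a closed form. Put
$k(t)=\kl((1+t)/2,1/2)$, and let $t_\eps\in[0,1]$ solve
$k(t_\eps)=\min(\eps,\log2)$. Note that $t_\eps\sim\sqrt{2\eps}$ as
$\eps\to0$.

\begin{proposition}\label{prop:scale}
The profile of $\phi_h$ is $\Psi(\eps)=\omega_h(t_\eps)$, where
$$\omega_h(t)=\begin{cases}
(1+h)t/2&\mbox{if }0\leq h\leq1,\\
t^2/(4(h-1))&\mbox{if }h>1\mbox{ and }t\leq2(h-1),\\
t-(h-1)&\mbox{if }h>1\mbox{ and }t>2(h-1).\end{cases}$$
\end{proposition}

For fixed $h$, as $M\to\infty$ and $(\log M)/n\to0$, the exact rate is
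therefore equivalent to
$$(1+h)\sqrt{\frac{\log M}{2n}}\quad\mbox{if }h\leq1,\qquad\qquad
\frac{\log M}{2(h-1)n}\quad\mbox{if }h>1.$$
For $h>1$, the upper bound of \cite{l07} is larger by the factor
$(2h-1)^2$. Since Theorem~\ref{th:main} is uniform in the loss, it also
describes the passage from one regime to the other. This passage is
continuous and takes place when $h-1$ is of order $\sqrt{(\log M)/n}$. A
similar transition for the $L_q$ losses is described, up to constants, in
\cite{a09}.

\section{Suboptimality of Selectors.}

Let $A_0$ be the misclassification risk and $f^*$ the Bayes rule. The
margin assumption MA($\kappa$) of \cite{t04}, with $\kappa\geq1$, requires
$$\E|f(X)-f^*(X)|\leq c_0\,(A_0(f)-A_0(f^*))^{1/\kappa}$$
for all $f$ with values in $\{-1,1\}$. The choice $f=-f^*$ shows that it
can hold only if $c_0\geq2$, and then every distribution in $\Pdet$
satisfies it. Hence Theorems~\ref{th:main} and~\ref{th:dev}, as well as
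the next theorem, apply to the class defined by MA($\kappa$), for every
$\kappa\geq1$. Define
$$\Gamma(\eps)=\max\{q-p:\ 0\leq p\leq q\leq1,\ \kl(p,q)\leq\eps\}.$$
This function is concave, because $\kl$ is jointly convex. The choice
$q=1/2$ and Pinsker's inequality give
$t_\eps/2\leq\Gamma(\eps)\leq\min(1,\sqrt{\eps/2})$.

\begin{theorem}\label{th:sel}
Let $\cP$ be any class containing the distributions under which $Y=1$
almost surely. For every loss and all $n\geq1$, $M\geq2$,
$$c_M\,D\,\Gamma\Big(\frac{\log M}{n}\Big)\leq R^{\rm sel}(n,M;\cP)\leq
D\,\Gamma\Big(\frac{\log M}{n}\Big).$$
The upper bound is achieved by Empirical Risk Minimization (ERM). For
dictionaries with values in $\{-1,1\}$, the same holds with
$|\phi(-1)-\phi(1)|$ in place of $D$.
\end{theorem}

The lower bound $((\log M)/n)^{\kappa/(2\kappa-1)}$ of \cite{l07} is thus
not sharp for any finite $\kappa$. The true rate is asymptotically
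$D\sqrt{(\log M)/(2n)}$. In \cite{l07}, this order is obtained only for
penalized ERM with a small penalty, $\kappa>1$ and $n$ large. Here it
holds for any penalty, even a data-dependent one, and no penalty improves
the asymptotic constant of plain ERM. That selectors are slow was shown in
other settings in \cite{jrt08,a07}, and that deterministic labels need not
help them was observed in \cite{bu14}. Combining
Theorems~\ref{th:main} and~\ref{th:sel} with
Proposition~\ref{prop:read} iii) identifies the losses for which selection
suffices.

\begin{corollary}\label{cor}
Let $\phi$ be non-constant and $\cP\supset\Pdet$. If $H$ has a corner, ERM
attains $R(n,M;\cP)$ up to a factor depending only on $\phi$. If it has
none, then $R(n,M;\cP)/R^{\rm sel}(n,M;\cP)\to0$ as $(\log M)/n\to0$.
\end{corollary}

\begin{rem}\label{rem:random}
By Lemma~\ref{lem:realize}, Theorems~\ref{th:main} and~\ref{th:dev} hold
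for non-randomized aggregates whenever $\phi$ is convex or $H$ has no
corner. In the remaining case, ERM has the right order in expectation.
So $\Psi((\log M)/n)$ is the optimal order for non-randomized aggregates
for every loss.
\end{rem}

\section{Discussion.}

The lower bound uses a random code in place of a hypercube. Each
classifier receives its own independent signal, and the label depends on
one of these signals. If the sample carries less than $\log M$ nats, the
relevant signal cannot be placed in a short list, and averaging over a
long list erases its value. This reasoning fails for very rare signals.
Lemma~\ref{lem:regular} removes them at a negligible cost, and it is this
step that makes the result uniform in the loss.

There is a consequence for sequential prediction with $M$ experts, binary
outcomes and $T\geq2$ rounds. The minimax regret lies between
$c_MT\Psi((\log M)/T)$ and $T\Psi((\log M)/T)$. The upper bound is
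(\ref{potential}) below with $\theta=0$. The lower bound follows from
Theorem~\ref{th:main}, since averaging a forecaster of regret $\varrho$
gives an aggregate with $\E[\Delta]\leq\varrho/T$ from $T-1$ observations.

Our aggregates take their values in $[-1,1]$, as do all the procedures of
\cite{l07}. The lower bound for a given design involves $H$ only on the
segments with endpoints $p,q$. For the class of all distributions, it
therefore extends to real-valued aggregates when enlarging the range of
predictions leaves $H$ unchanged on these segments. This covers the two
asymptotic constants given above for $\phi_h$.

We do not determine the best constant for fixed $M$, and we do not claim
that $r_M$ has the best possible order. Also, the upper bounds in
Theorem~\ref{th:dev} involve $D/\Psi(1)$, so that they are not uniform in
the loss.

\section{Proofs.}

We write $m=\log M$. The auxiliary lemmas are stated and proved at the end
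of the section.

\medskip\noindent{\bf Proof of Theorem \ref{th:oracle}:}
Let $\alpha=1-\theta$ and $g(z)=\log(\theta+\alpha e^z)$. By
(\ref{subst}), $\sum_jw_{t,j}e^{z_{t,j}}\leq1$, so the total weight
$\sum_jW_{t,j}$ does not increase with $t$. Hence $W_{T+1,j}\leq1$, that
is,
\begin{equation}\label{potential}
\sum_{t=1}^Tg(z_{t,j})\leq m\qquad\mbox{for all $j$ and $T$.}
\end{equation}
Fix $j$ minimizing $A(f_j)$ and write $z_t=z_{t,j}$. Given the first $t-1$
observations, the mean of $z_t$ is
$\bar z_t=(\Delta(\hat u_t)-\gamma(\beta))/\beta$. By linearity,
$\Delta(\bar u_T)=\gamma(\beta)+(\beta/T)\sum_{t\leq T}\bar z_t$.

If $\theta=0$, then $g(z)=z$. Introduce one more independent observation
and take expectations in (\ref{potential}) with $T=n+1$. This proves i).

Now let $\theta>0$, $b=D/\beta$ and $\tau=\theta/(1+b)$. We have
$z_t\leq b$ and $\tau\alpha b<1$. We claim that
\begin{equation}\label{elem}
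e^{-\tau g(z)}\leq1-\tau\alpha z\qquad\mbox{for all }z\leq b.
\end{equation}
Indeed, $g(0)=0$ and $g'(z)=\alpha/(\alpha+\theta e^{-z})$. For $z\leq0$,
$$\alpha+\theta e^{-z}\geq1-\theta z\geq1-\tau\alpha z,$$
while for $0\leq z\leq b$,
$$\alpha+\theta e^{-z}\leq1-\frac{\theta z}{1+z}\leq1-\tau\alpha z.$$
Integration from $0$ gives $g(z)\geq-\tau^{-1}\log(1-\tau\alpha z)$ in
both cases, which is (\ref{elem}).

The conditional mean of $e^{-\tau g(z_t)}$ is thus at most
$e^{-\tau\alpha\bar z_t}$. It follows that
$\exp(\tau\sum_{t\leq n}(\alpha\bar z_t-g(z_t)))$ has expectation at most
$1$. By Markov's inequality and (\ref{potential}), with probability at
least $1-\delta$,
$$\alpha\sum_{t=1}^n\bar z_t\leq m+\tau^{-1}\log(1/\delta).$$
Multiplying by $\beta/(\alpha n)$ gives ii).\fin

\noindent{\bf Proof of Theorems \ref{th:main} and \ref{th:dev}:}
Put $x=\log(1/\delta)$.

\smallskip\emph{Upper bounds.} Theorem~\ref{th:oracle},
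Lemma~\ref{lem:realize} and (\ref{dual}) give $R\leq\Psi(m/(n+1))$ and
$$Q_\delta\leq\Psi\Big(\frac{m+x/\theta}{(1-\theta)n}\Big)
+\frac{Dx}{\theta(1-\theta)n},\qquad0<\theta<1.$$
The choice $\theta=1/2$ gives the first upper bound in
Theorem~\ref{th:dev} i). The second follows from
$\eps\leq\Psi(\eps)/\Psi(1)$ for $\eps\leq1$ if $x\leq n$, and from
$Q_\delta\leq D$ if $x>n$. The choice $\theta=\sqrt{x/m}$ and the same
inequality give the upper bound in ii).

\smallskip\emph{Preliminaries for the lower bounds.} Fix $\zeta>0$. For
each $\eta$, choose $a(\eta)\in[-1,1]$ which attains the infimum defining
$H(\eta)$ within $\zeta$. We give two constructions on finite subsets of
$\cX$. In each of them, $A_j$ is the risk under a law $\pi_j$, and
$\cE_j(f)\geq0$ is the excess of $A_j(f)$ over the Bayes risk under
$\pi_j$. We will have $\cE_j(f_j)\leq\zeta$, and hence
\begin{equation}\label{slack}
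\Delta(f)\geq\cE_j(f)-\zeta\qquad\mbox{under }\pi_j.
\end{equation}
Both arguments are unchanged if we append to $X$ an independent uniform
coordinate on which neither the label nor the dictionary depends. By
Lemma~\ref{lem:noise}, the bounds therefore carry over to $\Pdet$, with
arbitrarily small losses in risk and in probability.

\smallskip\emph{First construction.} Assume $m\geq1000$. Let $K=\sqrt m$
and $\rho=3(\log m)/\sqrt m$. By Lemma~\ref{lem:regular}, there is a
design $\mu$ whose triples satisfy $K^{-2}\leq s\leq1-K^{-2}$, and such
that
\begin{equation}\label{choice}
nI(\mu)\leq(1-\rho)m,\qquad
J(\mu)\geq(1-K^{-1})(1-\rho)\Psi(m/n)-\zeta.
\end{equation}
Let $X=(e,\xi_1,\ldots,\xi_M)$, where $e=(p,q,s)$ has law $\mu$ and, given
$e$, the $\xi_j$ are independent Bernoulli variables with mean $s$. Put
$$P_j=p+(q-p)\xi_j,\qquad f_j(X)=a(P_j).$$
Define $\pi_j$ by $\PP[Y=1|X]=P_j$, and $\pi_0$ by $\PP[Y=1|X]=\eta_e$.
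The Bayes risk under $\pi_j$ is $\E[H(P_j)]$. Moreover,
\begin{equation}\label{ratio}
\KL(\pi_j,\pi_0)=I(\mu),\qquad\frac{d\pi_j}{d\pi_0}\leq K^2=m.
\end{equation}
The second bound holds because, given $e$, the law of $Y$ under $\pi_0$ is
a mixture of its two possible conditional laws under $\pi_j$, with weights
$1-s$ and $s$.

We show that no classifier $f$ is good for many indices. Let
$S\subset\{1,\ldots,M\}$ be nonempty and
$\bar\xi=|S|^{-1}\sum_{j\in S}\xi_j$. The conditional risk is affine in
the conditional probability of the label, so
$$\frac1{|S|}\sum_{j\in S}A_j(f)\geq\E\big[H(p+(q-p)\bar\xi)\big].$$
Since $\E[\bar\xi|e]=s$, subtracting the Bayes risk gives
$$\frac1{|S|}\sum_{j\in S}\cE_j(f)\geq\E[J(p,q,\bar\xi)].$$
The function $t\mapsto J(p,q,t)$ is concave and vanishes at $0$ and $1$.
Therefore
$$J(p,q,t)\geq J(e)\Big(1-\frac{(s-t)_+}{s}-\frac{(t-s)_+}{1-s}\Big).$$
Given $e$, the variables $(s-\bar\xi)_+$ and $(\bar\xi-s)_+$ have the same
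mean, which is at most $\frac12\sqrt{s(1-s)/|S|}$. As
$s(1-s)\geq1/(4K^2)$, we obtain
\begin{equation}\label{average}
\frac1{|S|}\sum_{j\in S}\cE_j(f)\geq\Big(1-\frac K{\sqrt{|S|}}\Big)J(\mu).
\end{equation}

Given an aggregate $\hat f$, consider the list
$$\hat S=\{1\leq j\leq M:\ \cE_j(\hat f)<(1-K^{-1})J(\mu)\}.$$
It is a function of the sample, and (\ref{average}) shows that
$|\hat S|\leq K^4=m^2$. By (\ref{choice}), (\ref{ratio}) and
Lemma~\ref{lem:list}, there is an index $j$ such that
\begin{equation}\label{many}
\pi_j^{\otimes n}\big[\cE_j(\hat f)\geq(1-K^{-1})J(\mu)\big]\geq1-1/m.
\end{equation}
Now $(1-1/m)(1-K^{-1})^2(1-\rho)\geq1-2\rho\geq1-r_M$. Using
$\cE_j\geq0$ and (\ref{slack}), and letting $\zeta\to0$, we get
\begin{equation}\label{large}
\min(R,Q_\delta)\geq(1-r_M)\Psi(m/n).
\end{equation}

\smallskip\emph{Second construction.} Let $M\geq2$ and $v\geq1$. By
Lemma~\ref{lem:regular} and the concavity of $\Psi$, there is a design
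$\mu$ whose triples all have $s=1/2$, with
$$I(\mu)\leq\min\Big(\frac v{13n},\frac14\Big),\qquad
J(\mu)\geq\frac1{52}\Psi(v/n)-\zeta.$$
When the minimum is $1/4$, we have used
$\Psi(1/4)\geq\Psi(1)/4\geq\Psi(v/n)/4$. Let $X=e$ have law $\mu$. Let
$\PP[Y=1|X]$ be $p$ under $\pi_1$ and $q$ under $\pi_2$. Take $f_1=a(p)$
and $f_j=a(q)$ for $j\geq2$. Every classifier satisfies
$\cE_1(f)+\cE_2(f)\geq2J(\mu)$, so the two events
$B_j=\{\cE_j(\hat f)\geq J(\mu)\}$ cover the sample space.

Let $d^2(\pi,\pi')=1-\int\sqrt{d\pi\,d\pi'}$ and
$\bar\pi=(\pi_1+\pi_2)/2$. From $\KL\geq2d^2$ and the triangle inequality
for $d$,
$$I(\mu)=\tfrac12\KL(\pi_1,\bar\pi)+\tfrac12\KL(\pi_2,\bar\pi)
\geq\tfrac12d^2(\pi_1,\pi_2).$$
Le Cam's inequality
$\int\min(d\pi,d\pi')\geq\frac12(\int\sqrt{d\pi\,d\pi'})^2$, applied to
the product measures, yields
\begin{equation}\label{two}
\max_{j=1,2}\pi_j^{\otimes n}[B_j]\geq\tfrac14(1-2I(\mu))^{2n}
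\geq\tfrac14e^{-6nI(\mu)}\geq\tfrac14e^{-6v/13}.
\end{equation}
Taking $v=1$ gives $R\geq\Psi(1/n)/400$. If we take $v=x\geq\log16$, the
right-hand side of (\ref{two}) is strictly larger than $\delta$, so
$Q_\delta\geq\Psi(x/n)/52$.

\smallskip\emph{Conclusion.} If $m<1000$, then $r_M\geq1$, so
(\ref{large}) holds for all $M$. Let $m_0\geq1$ be an absolute constant
such that $r_M\leq1/2$ for $m\geq m_0$. For $m\geq m_0$, (\ref{large})
gives $R\geq\Psi(m/n)/2$, and by subadditivity
$$Q_\delta\geq\tfrac1{52}\max\big(\Psi(m/n),\Psi(x/n)\big)
\geq\tfrac1{104}\Psi((m+x)/n).$$
For $m<m_0$, we use the second construction together with
$\Psi(m/n)\leq m_0\Psi(1/n)$ and $\Psi((m+x)/n)\leq(m_0+1)\Psi(x/n)$. This
proves all the lower bounds.\fin

\noindent{\bf Proof of Proposition \ref{prop:read}:}
i) Mixing a triple with a trivial one ($p=q$) shows that $V\leq\Psi$.
Every triple with $s=1/2$ satisfies $J(e)\leq V(\eps)(1+I(e)/\eps)$.
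Averaging and using the second part of Lemma~\ref{lem:regular} gives
$\Psi(\eps)/4\leq2V(\eps)$.

ii) The function $\beta\,\Ent-H$ is concave if and only if
$J\leq\beta I$ on all triples. Hence $\beta^*=\sup J/I$ and
$\Psi(\eps)\leq\beta^*\eps$. Conversely, $\Psi(\eps)\geq\eps J(e)/I(e)$
whenever $0<\eps\leq I(e)$.

iii) The Lipschitz property of $H$ and Pinsker's inequality give
$J(e)\leq D\sqrt{I(e)/2}$, so $\Psi(\eps)\leq D\min(1,\sqrt{\eps/2})$.
Suppose that $H'$ jumps by $-\sigma<0$ at $\eta\in(0,1)$. For small
$d>0$, the triple $(\eta-d,\eta+d,1/2)$ has $J\geq\sigma d/2$ and
$I\leq d^2/(\eta(1-\eta))$, which gives the matching lower bound.

If there is no corner, $H'$ is continuous, monotone and bounded on
$(0,1)$. It thus has a modulus of continuity $\varpi\leq2D$ which tends to
$0$ at $0$. With $d=|p-q|$ we have $J(p,q,\frac12)\leq d\varpi(d)$ and
$I(p,q,\frac12)\geq d^2/2$, so
\begin{equation}\label{modulus}
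V(\eps)\leq\sup_{0<d\leq1}d\,\varpi(d)\min(1,2\eps/d^2).
\end{equation}
Splitting at $d=\eps^{1/4}$ bounds this by
$\sqrt{2\eps}\,\varpi(\eps^{1/4})+4D\eps^{3/4}=o(\sqrt\eps)$.

iv) Here $H(\eta)=1-|2\eta-1|^{r'}/r'$ with $r'=r/(r-1)\in(1,2]$. Thus
$\varpi(d)=O(d^{r'-1})$, and (\ref{modulus}) gives
$V(\eps)=O(\eps^{r'/2})$. The triple $((1-t_\eps)/2,(1+t_\eps)/2,1/2)$
gives $\Psi(\eps)\geq t_\eps^{r'}/r'$.\fin

\noindent{\bf Proof of Proposition \ref{prop:scale}:}
Write $\omega=\omega_h$. Direct minimization gives
$H(\eta)=H(1/2)-\omega(|2\eta-1|)$. The triple $((1-t)/2,(1+t)/2,1/2)$ has
$J=\omega(t)$ and $I=k(t)$, whence $\Psi(\eps)\geq\omega(t_\eps)$. Since
$J\leq\omega(1)$ always, equality holds for $\eps\geq\log2$.

Let $0<\eps<\log2$. We have $k'={\rm artanh}$, and $\omega'/k'$ is
decreasing on $(0,1)$. Put $\beta=\omega'(t_\eps)/k'(t_\eps)$ and
$F(t)=\omega(|t|)-\beta k(|t|)$. On $(0,1)$ we have
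$F'=k'\cdot(\omega'/k'-\beta)$. So the even function $F$ increases on
$[0,t_\eps]$ from $F(0)=0$, and is decreasing and concave on
$[t_\eps,1]$.

For a triple $e$, let $U$ equal $2p-1$ or $2q-1$ with probabilities $1-s$
and $s$. Then $J(e)-\beta I(e)=\E[F(U)]-F(\E U)$. If
$|\E U|\leq t_\eps$, this is at most $F(t_\eps)$. If $t_\eps<|\E U|<1$,
the tangent to $F$ at $\E U$ lies above $F$ on all of $[-1,1]$, and the
difference is nonpositive. If $|\E U|=1$, it is zero. Hence
$\gamma(\beta)\leq F(t_\eps)$, and (\ref{dual}) gives
$\Psi(\eps)\leq\omega(t_\eps)$.\fin

\noindent{\bf Proof of Theorem \ref{th:sel}:}
We may assume that $\inf\phi=0$ and $\sup\phi=D=1$. Let $q_j=A(f_j)$ and
let $\hat q_j$ be the empirical risk of $f_j$. ERM satisfies
$\E[\Delta]\leq\E\max_j(q_j-\hat q_j)$. For $\lambda>0$, convexity of the
exponential gives
\begin{align*}
\frac1n\log\E e^{n\lambda(q_j-\hat q_j)}
&\leq\lambda q_j+\log(1-q_j+q_je^{-\lambda})\\
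&=\max_p\{\lambda(q_j-p)-\kl(p,q_j)\}
\leq\sup_{u\geq0}\{\lambda\Gamma(u)-u\}.
\end{align*}
Bounding the maximum of the exponentials by their sum, we obtain
$$\E[\Delta]\leq\frac m{\lambda n}+\sup_{u\geq0}\{\Gamma(u)-u/\lambda\}.$$
As in (\ref{dual}), the infimum over $\lambda$ is $\Gamma(m/n)$.

For the lower bound, let $(p,q)$ attain $\Gamma(m/n)$, and fix
$t\in(0,1)$. By convexity, $\kl(tp,tq)\leq tm/n$. Choose $a_0,a_1$ with
$\phi(a_1)-\phi(a_0)\geq1-\zeta$. Let $Y=1$,
$X=(\xi_1,\ldots,\xi_M)\in\{0,1\}^M$ and $f_j(X)=a_{\xi_j}$. Under
$\pi_0$, the coordinates are independent Bernoulli variables with mean
$tq$. Under $\pi_j$, the mean of the $j$-th coordinate is changed to $tp$.
Then
$$n\,\KL(\pi_j,\pi_0)\leq tm,\qquad\frac{d\pi_j}{d\pi_0}\leq\frac1{1-t},$$
and selecting an index other than $j$ costs at least
$(1-\zeta)t\,\Gamma(m/n)$ under $\pi_j$.

Apply Lemma~\ref{lem:list} to the list which contains only the selected
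index. With $t=1/8$, $B=2$ and $\lambda=1$, the average probability of a
correct selection is at most $M^{-1/4}$. This gives the constant
$(1-2^{-1/4})/8$. If $m\geq1000$, take $t=1-\rho$ with
$\rho=3(\log m)/\sqrt m$. The probability is then at most $1/m$, which
gives the constant $(1-1/m)(1-\rho)\geq1-r_M$. For binary dictionaries,
the same proof applies with $\phi$ restricted to $\{-1,1\}$.\fin

The first two lemmas concern the procedure. The minimax argument in
Lemma~\ref{lem:mix} is related to the duality between mirror descent and
information ratios in \cite{lg21}.

\begin{lemma}\label{lem:mix}
Let $u_1,\ldots,u_M\in\cC$, let $w$ be a probability vector with positive
entries, and let $v(y)=-\beta\log\sum_jw_je^{-u_j(y)/\beta}$. There is
$u\in\cC$ with $u(y)\leq v(y)+\gamma(\beta)$ for $y=\pm1$.
\end{lemma}

\noindent{\bf Proof:} Write
$\langle\eta,u\rangle=\eta u(1)+(1-\eta)u(-1)$. The minimax theorem gives
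$$\min_{u\in\cC}\max_{y}\{u(y)-v(y)\}
=\max_{\eta\in[0,1]}\{H(\eta)-\langle\eta,v\rangle\}.$$
Fix $\eta$. Let $\PP[Y=1]=\eta$ and, given $Y=y$, let the index $Z$ have
law $w^y_j=w_je^{(v(y)-u_j(y))/\beta}$. Put $P=\PP[Y=1|Z]$. Since
$v(y)=u_j(y)+\beta\log(w^y_j/w_j)$ for every $j$,
\begin{align*}
\langle\eta,v\rangle&=\E[u_Z(Y)]+\beta\,\E[\KL(w^Y,w)]\\
&\geq\E[H(P)]+\beta\big(\Ent(\eta)-\E[\Ent(P)]\big).
\end{align*}
Here we used that $\E[\KL(w^Y,w)]$ is at least the mutual information
between $Y$ and $Z$. With $G=H-\beta\,\Ent$, this reads
$H(\eta)-\langle\eta,v\rangle\leq G(\eta)-\E[G(P)]$. The laws with mean
$\eta$ on the finite range of $P$ form a polytope whose vertices have at
most two atoms. The integral of $G$ is minimized at a vertex, so the last
difference is at most $\sup_eJ_G(e)=\gamma(\beta)$.\fin

\begin{lemma}\label{lem:realize}
For every $\zeta>0$ there is a Borel map $u\mapsto\nu_u$ from $\cC$ to a
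finite set of probabilities on $[-1,1]$ such that
$\int\phi(ya)\,\nu_u(da)<u(y)+\zeta$ for $y=\pm1$. If $\phi$ is convex, or
if $H$ has no corner, the $\nu_u$ can be taken to be point masses.
\end{lemma}

\noindent{\bf Proof:} Each $u\in\cC$ admits such a law by the definition
of $\cC$, and the same law serves in a neighbourhood of $u$. Compactness
gives the map. If $\phi$ is convex, replace each law by the point mass at
its mean.

Suppose that $H$ has no corner. Given $u$, let $u'$ minimize the sum of
the coordinates over $\cC\cap\{u'\leq u\}$. No other point of $\cC$ is
below $u'$ in both coordinates (in the weak sense), so by separation $u'$
minimizes $\langle\eta,\cdot\rangle$ on $\cC$ for some $\eta\in[0,1]$.
Assume that $u'$ is interior to a segment of $\cC$. The direction of this
segment has coordinates of strictly opposite signs, and
$\langle\eta,\cdot\rangle$ is constant along it, so $0<\eta<1$. Its
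endpoints define two distinct supporting lines of $H$ at $\eta$, a
contradiction. Thus $u'$ is an extreme point of $\cC$, and is therefore a
limit of vectors $(\phi(ya))_{y=\pm1}$. So a point mass serves for $u$,
and we conclude by compactness as before.\fin

The remaining lemmas are used for the lower bounds. The first one splits a
rare signal into a chain of less rare ones.

\begin{lemma}\label{lem:regular}
Let $\mu$ be a design.
\begin{enumerate}[i)]
\item For $K\geq2$, there is a design $\mu'$ whose triples satisfy
$K^{-2}\leq s\leq1-K^{-2}$, with $I(\mu')=(1-K^{-1})I(\mu)$ and
$J(\mu')=(1-K^{-1})J(\mu)$.
\item There is a design $\mu'$ whose triples have $s=1/2$, with
$I(\mu')\leq I(\mu)$ and $J(\mu')\geq J(\mu)/4$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} i) It suffices to treat a single triple
$e=(p,q,s)$. Exchanging $p$ and $q$ if necessary, assume $s\leq1/2$. Let
$e_*=(0,0,1/2)$, for which $I=J=0$. If $s=0$, use $e_*$. If
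$s\geq K^{-2}$, give mass $1-K^{-1}$ to $e$ and the rest to $e_*$.

Otherwise, let $L=\lfloor\log(1/s)/\log K\rfloor$ and $r=s^{1/L}$, so that
$K^{-2}\leq r\leq K^{-1}$. Put $q_i=p+r^{L-i}(q-p)$ for $0\leq i\leq L$.
Then $q_0=\eta_e$, $q_L=q$ and $q_i=(1-r)p+rq_{i+1}$. For every function
$G$, telescoping gives
$$J_G(p,q,s)=\sum_{i=0}^{L-1}r^iJ_G(p,q_{i+1},r).$$
Give mass $(1-K^{-1})r^i$ to the triple $(p,q_{i+1},r)$. These masses sum
to at most $1$, and we give the rest to $e_*$. It remains to take $G=H$
and $G=\Ent$.

ii) Apply i) with $K=2$, and then replace each $s\in[1/4,3/4]$ by $1/2$.
For concave $G$, the function $t\mapsto J_G(p,q,t)$ is concave and
vanishes at $0$ and $1$. Hence the replacement changes $I$ and $J$ by
factors between $1/2$ and $2$.\fin

The next lemma is a list version of Arimoto's strong converse
\cite{ar73}.

\begin{lemma}\label{lem:list}
Let $\pi_0,\ldots,\pi_M$ be probabilities on a finite set, with
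$d\pi_j/d\pi_0\leq B$ and $\KL(\pi_j,\pi_0)\leq I_0$ for all $j$. Let
$\hat S\subset\{1,\ldots,M\}$ be a function of $n$ observations, with
$|\hat S|\leq\ell$. For every $\lambda>0$,
$$\frac1M\sum_{j=1}^M\pi_j^{\otimes n}[j\in\hat S]\leq
\exp\Big(\lambda nB^\lambda I_0-\frac\lambda{1+\lambda}\log\frac M\ell\Big).$$
In particular, the left-hand side is at most $1/m$ if $m\geq1000$,
$B\leq m$, $\ell\leq m^2$ and $nI_0\leq(1-\rho)m$, where
$\rho=3(\log m)/\sqrt m$.
\end{lemma}

\noindent{\bf Proof:} For $0\leq z\leq B$,
$$z^{1+\lambda}-1-(1+\lambda)(z-1)\leq
\lambda(1+\lambda)B^\lambda(z\log z-z+1).$$
Indeed, both sides vanish at $z=1$ together with their derivatives, and
their second derivatives are ordered. Hence
$\int(d\pi_j/d\pi_0)^{1+\lambda}d\pi_0\leq
\exp(\lambda(1+\lambda)B^\lambda I_0)$. Under the product of the uniform
law on $j$ and of $\pi_0^{\otimes n}$, the event $\{j\in\hat S\}$ has
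probability at most $\ell/M$. H\"older's inequality with exponents
$1+\lambda$ and $(1+\lambda)/\lambda$ gives the first claim.

For the second, take $\lambda=m^{-1/2}$. As $\rho\leq3/4$, we have
$(1-\rho)B^\lambda\leq e^{-2\rho/3}\leq1-\rho/2$. Also,
$\log(M/\ell)/(1+\lambda)\geq m-2\log m-\sqrt m$. The exponent is
therefore at most
$-\frac32\log m+2(\log m)/\sqrt m+1\leq-\log m$.\fin

Finally, noise can be hidden in a large input space. This device is
familiar from the study of deterministic labels \cite{bu14}.

\begin{lemma}\label{lem:noise}
Let $\cX_0$ be finite, let $\cF$ be a dictionary on $\cX_0$, and let $\pi$
be a law on $\cX_0\times\{-1,1\}$. Extend $\cF$ to
$\cX_0\times\{1,\ldots,N\}$ by ignoring the second coordinate. Let $\pi^N$
be the law obtained from $\pi$ by drawing this coordinate uniformly and
independently. There is a random law $\pi'\in\Pdet$, and a coupling of a
sample ${\cal D}$ from $\pi^N$ with a sample ${\cal D}'$ from $\pi'$, such
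that every aggregate satisfies
$$\E\big|\Delta_{\pi'}(\hat f({\cal D}'))-\Delta_{\pi^N}(\hat f({\cal D}))\big|
\leq\frac{2Dn^2}N+(M+1)D\Big(\frac nN+\frac1{\sqrt N}\Big).$$
\end{lemma}

\noindent{\bf Proof:} Draw ${\cal D}$. Give each observed input the label
of its first occurrence. Give every other input $(x,i)$ an independent
label with law $\pi(\cdot|x)$. The resulting labeling is independent of
the observed inputs. Let $\pi'$ be the law with this labeling and with the
same input marginal as $\pi^N$. Let ${\cal D}'$ consist of the observed
inputs with these labels. Given $\pi'$, it is an i.i.d. sample from
$\pi'$. Moreover ${\cal D}'={\cal D}$ outside an event of probability at
most $n^2/N$.

Condition on ${\cal D}$, and let $f$ be one of
$\hat f({\cal D}),f_1,\ldots,f_M$. Each input has mass at most $1/N$. The
observed inputs therefore contribute at most $nD/N$ in absolute value to
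$A_{\pi'}(f)-A_{\pi^N}(f)$. The other inputs contribute independent
centered terms of total variance at most $D^2/N$. Summing over these $M+1$
classifiers proves the claim.\fin

\end{document}
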